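# Convergent next-to-leading order evolution of generalized parton distributions at arbitrary skewedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The next-to-leading order (NLO) $\overline{\rm MS}$ evolution equations for unpolarized and polarized generalized parton distributions (GPDs) are solved, in the DGLAP and ERBL regions together, by a factorially convergent series. Its error bound holds pointwise and is uniform in the skewedness $\zeta$. The evolved GPDs are proved to be Hölder continuous at $X=\zeta$. The slope of the gluon GPD, which stays continuous there at leading order, is found to evolve at NLO with a rate that diverges as $\ln^2|X-\zeta|$. For small $\zeta$ and large $Q^2$ we show that the ratio of skewed to forward distributions is independent of the input profile through order $\alpha_s$, and we derive the NLO correction to the Shuvaev skewedness factors.

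## I. Introduction

Generalized parton distributions [1] carry the long-distance part of hard exclusive amplitudes such as deeply virtual Compton scattering [2]. The hard coefficients are singular at $X=\zeta$, where the DGLAP and ERBL regions meet. A solution of the evolution equations therefore has to be controlled at this point, and over several decades in $\zeta$.

The two-loop kernels were constructed in [3] and confirmed in position space in [4]. Freund and McDermott [5] integrated the resulting equations on a grid at both small and large $\zeta$, and observed numerically that continuity and the symmetries survive. Present methods use refined grids [6,7], or Mellin–Barnes integrals in which the mixing of conformal moments is kept to first order [8]. Exact solutions exist at leading order (LO) [9], and the non-singlet kernel is now known to three loops [10]. To our knowledge, no solution beyond LO comes with a proof of convergence or an error bound.

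Two related questions have also been treated only at LO. The first is the behaviour at $X=\zeta$, where the one-loop kernels preserve the continuity of the GPDs [6] and of the gluon slope [11]. The second is the approach at small $\zeta$ to a universal ratio of GPD to parton distribution function (PDF) [12–14]. The LO form of this ratio is known, from a numerical comparison, to be incompatible with NLO evolution in the $\overline{\rm MS}$ scheme [15].

In this paper we solve the untruncated NLO equations in all the channels considered in [5], with an error bound independent of $\zeta$, and answer both questions at NLO. All results are analytic. Section II fixes the representation and Section III the class of inputs. Section IV contains the kernels and the estimates for them. The results are stated and derived in Section V, and we conclude in Section VI.

## II. Definitions, symmetries and the light-ray representation

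Let $H^S(v,\xi)$ and $H^g(v,\xi)$ be the singlet quark and gluon GPDs, with forward limits $\Sigma(v)$ and $vg(v)$. The momentum transfer is a spectator and is suppressed. The variables of [5] are $X=(v+\xi)/(1+\xi)$ and $\zeta=2\xi/(1+\xi)$. We use

$$x=\frac v\xi=\frac{2X}{\zeta}-1,\qquad f_q(x)=H^S(\xi x,\xi),\qquad f_g(x)=\frac{H^g(\xi x,\xi)}{\xi}, \tag{1}$$

with $f=0$ for $|x|>1/\xi$. The ERBL region is $|x|<1$. In this variable the evolution equations do not contain $\xi$.

In the unpolarized case $f_q$ is odd and $f_g$ is even, and in the polarized case the parities are reversed. A non-singlet GPD is a single function $f_q$ of either parity.

For $\alpha,\beta\ge0$ and $\alpha+\beta<1$, put $\bar\alpha=1-\alpha$, $w=1-\alpha-\beta$ and $\sigma=\alpha-\beta$. Displacing the two fields along the light ray acts on a GPD as

$$L_{\alpha\beta}f(x)=\frac1w\,f\Big(\frac{x-\sigma}{w}\Big). \tag{2}$$

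All kernels are built from integrals over this triangle and over two of its edges,

$$B[k]=\iint d\alpha\, d\beta\;k\,L_{\alpha\beta},\qquad E[\phi]=\int_0^1 d\alpha\,\phi\,(L_{\alpha0}+L_{0\alpha}),\qquad E_+[\phi]=\int_0^1 d\alpha\,\phi\,(L_{\alpha0}+L_{0\alpha}-2), \tag{3}$$

together with $D=-\partial_x$ and $D^{-1}f=\int_x^\infty f$. Note that $DL_{\alpha\beta}=w^{-1}L_{\alpha\beta}D$. For $x\ge1$ these operators involve only arguments $\ge x$, so the DGLAP region evolves on its own.

## III. Input GPDs

Let $\langle x\rangle=\max(1,|x|)$. For $0<\theta<1$ and $p>0$, let $C^\theta_p$ be the space with norm

$$\|f\|_{\theta,p}=\sup_x\,\langle x\rangle^p|f(x)|+\sup_{x\ne x'}\,\min(\langle x\rangle,\langle x'\rangle)^{p+\theta}\,\frac{|f(x)-f(x')|}{|x-x'|^\theta}. \tag{4}$$

The norm of $C^0_p$ is the first term alone. We admit any singlet input of the correct parity in

$$\mathcal E_p=C^{s}_p\oplus C^{s'}_{p-1},\qquad 0<s<s'<1,\quad p>1 .$$

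For non-singlets, $\mathcal E_p=C^s_p$ with $p>0$.

The size of the input is measured by $\mathcal N=\xi^p\|f\|_{\mathcal E_p}$. This is the same norm written for $H^S$ and $H^g$ in the variable $v$, with $\max(\xi,|v|)$ in place of $\langle x\rangle$. It stays bounded as $\zeta\to0$ for inputs which grow no faster than the power $p$ and vary on the scale $\max(\xi,|v|)$. For the double distribution model of [5] with $\Sigma\sim v^{-1-\lambda}$, one takes $p\ge1+\lambda$ and $s<1-\lambda$. No continuation of the input to complex conformal spin is needed.

## IV. NLO evolution of GPDs

### A. The kernels

With $t=\ln(Q^2/Q_0^2)\ge0$, $a=\alpha_s/4\pi$ and a fixed number $n_f\le6$ of flavours, the equations are

$$\frac{df}{dt}=-\tfrac12\big(a\mathbb H_1+a^2\mathbb H_2\big)f,\qquad \frac{da}{dt}=-\beta_0a^2-\beta_1a^3 . \tag{5}$$

The unpolarized one-loop kernel is [4]

$$\begin{aligned}
\mathbb H_1^{qq}&=-4C_F\big(E_+[\bar\alpha/\alpha]+B[1]-\tfrac12\big),\\
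\mathbb H_1^{qg}&=-4n_f\,DB[w+4\alpha\beta],\\
\mathbb H_1^{gq}&=-4C_F\,D^{-1}\big(1+2B[1]\big),\\
\mathbb H_1^{gg}&=-4C_A\big(E_+[\bar\alpha^2/\alpha]+4B[w+3\alpha\beta]-3\big)-2\beta_0 .
\end{aligned} \tag{6}$$

In the polarized case the terms $\alpha\beta$ are absent and $1+2B[1]$ becomes $1-2B[1]$. Non-singlets keep only the $qq$ entry.

We take the two-loop kernel from Eqs. (3.11)–(3.15) of [4] and, in the polarized case, from Eqs. (37)–(43) of the second paper of [3]:

$$\mathbb H_2=\mathbb H_{\rm inv}+\mathbb T\big(\beta_0+\tfrac12\mathbb H_1\big)+[\mathbb H_1,\mathbb X]. \tag{7}$$

Let $\mathbb H_1^{[\delta]}$ denote $\mathbb H_1$ with every $L_{\alpha\beta}$ replaced by $w^\delta L_{\alpha\beta}$. Then $\mathbb T=\partial_\delta\mathbb H_1^{[\delta]}|_{\delta=0}$, and

$$\mathbb X^{ii}=-2C_i\,E_+\Big[\frac{\ln\alpha}{\alpha}\Big],\qquad \mathbb X^{gq}=-2C_F\,D^{-1}E_+[1],\qquad \mathbb X^{qg}=0, \tag{8}$$

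with $C_q=C_F$ and $C_g=C_A$.

The conformally invariant part $\mathbb H_{\rm inv}$ has entries $K_{qq}$, $DK_{qg}$, $D^{-1}K_{gq}$ and $K_{gg}$. Each $K$ is a polynomial in $E_+[\bar\alpha^n/\alpha]$ plus a term $B[w^{n-1}k(\rho)]$, with $\rho=2\alpha\beta/w$. Here $n=1$ if $K$ acts on a quark and $n=2$ if it acts on a gluon. Terms with $x\to-x$ are included, since $f$ has definite parity. The $K$ are fixed by requiring that (7) reproduce the forward splitting functions [16].

$\mathbb X$ and $\mathbb T$ are defined up to invariant operators. We use this freedom so that $D^{-1}$ always acts on a function of zero integral. This accounts for the subtraction in $\mathbb X^{gq}$. For the same reason we replace $B[\ln w]$ by $B[\ln w]+\frac34$ in the polarized $\mathbb T^{gq}$.

### B. Estimates for the building blocks

For exponents $\theta,\theta'\in(0,1)$, we call an operator

- *bounded* if it maps each $C^\theta$ continuously to itself;
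- *mild* if it maps $C^\theta$ to $C^{\theta'}$ whenever $\theta'<\theta$;
- *smoothing* if it maps $C^\theta$ to $C^{\theta'}$ for all $\theta,\theta'$.

The weight is $p$ for quarks and $p-1$ for gluons. A product of mild operators is mild, and it is smoothing if one factor is. Below, $C$ is a generic constant and $\epsilon>0$ is arbitrarily small.

**(a) Edge terms.** The point $x$ is a convex combination of $y=(x-\sigma)/w$ and $\pm1$. Hence $\langle y\rangle\ge\langle x\rangle$, and $|y|\ge|x|/2w$ for $|x|\ge2$. It follows that

$$\|L_{\alpha\beta}f\|_{\theta,p}\le w^{-1-\theta}\|f\|_{\theta,p},\qquad |L_{\alpha\beta}f(x)|\le Cw^{p-1}|x|^{-p}\|f\|_{0,p}\quad(|x|\ge2). \tag{9}$$

For $w\ge\frac12$ we have $|y-x|\le4(1-w)\langle x\rangle$, so $\|(L_{\alpha\beta}-1)f\|_{0,p}\le C(1-w)^\theta\|f\|_{\theta,p}$. Interpolating with (9) gives

$$\|(L_{\alpha\beta}-1)f\|_{\theta',p}\le C(1-w)^{\theta-\theta'}\|f\|_{\theta,p}. \tag{10}$$

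Thus $E[\phi]$ is bounded if $\phi=O(\alpha^{-\epsilon}\bar\alpha^{1-\epsilon})$, and $E_+[\phi]$ is mild if $\phi=O(\alpha^{-1-\epsilon}\bar\alpha^{1-\epsilon})$.

**(b) Logarithmic kernels.** Regard $k$ as a function of $(w,\sigma)$, equal to zero outside the triangle. Call it *tame* if it is $O((\alpha\beta w)^{-\epsilon})$ and remains so under any number of applications of $\alpha\beta\,\partial_\sigma$ and $\alpha\beta\,w\partial_w$. We claim that $B[k]$ then maps $C^0_p$ to $C^\theta_p$ for every $\theta<1$.

For two points $z,z'$ at distance $d=|\sigma-\sigma'|+|\ln(w/w')|$,

$$|k(z)-k(z')|\le Cd^{\,\theta}\,[\mu(z)+\mu(z')],\qquad \mu=(\alpha\beta)^{-\theta-\epsilon}w^{-\epsilon},$$

with $\mu=0$ outside the triangle. This follows from the mean value theorem if $d$ is small compared with $\alpha\beta$ at either point, and from the bound on $k$ otherwise.

A change $x\to x'$ in $B[k]f$ can be absorbed into $k$ by shifting $\sigma$, with $d=|x-x'|$. On either half-line $|x|\ge2$ it can instead be absorbed by rescaling $w$, with $d\le C|x-x'|/\min(|x|,|x'|)$. It therefore suffices to show that $B[\mu]$ is bounded on $C^0_p$.

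For $|x|\ge2$, and for the part $w\ge\frac12$, this follows from (9). In the remaining case apply Hölder's inequality in $\sigma$, with $f\in L^q$ and $q$ so large that $pq>1$ and $\theta<1-2/q$. What is left is $\int dw\,w^{-1+1/q-\epsilon}$, which converges.

**(c) Small-$x$ poles.** Let $\tilde k=k+\alpha\beta k'/w$ with $k,k'$ tame, and let $p>1$. Then $B[\tilde k]$ maps functions of zero integral in $C^0_p$ to $C^\theta_p$. For $|x|\ge2$, argument (b) applies with $\mu/w$ in place of $\mu$. For $|x|\le3$, use

$$B[\alpha\beta k'/w]\,f=-B[\partial_\sigma(\alpha\beta k')]\,D^{-1}f ,$$

where the new kernel is tame and $D^{-1}f\in C^0_{p-1}$.

**(d) Gluon to quark.** By (b), $B[w\tilde k]$ maps $C^0$ to $C^{1-\epsilon}$. By (c) and $DB[w\tilde k]=B[\tilde k]D$, it maps $C^1$ to $C^{2-\epsilon}$. On each dyadic interval of $x$ our norms are rescaled Hölder norms, so the usual interpolation applies and gives $C^\theta\to C^{1+\theta-\epsilon}$. Hence $DB[w\tilde k]$ is mild.

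**(e) Quark to gluon.** $D^{-1}$ is smoothing on functions of zero integral. So is $D^{-1}E_+[1]$, on any function. Indeed $E[1]$ is bounded on $L^q$ for finite $q$, a primitive of an $L^q$ function has Hölder exponent $1-1/q$, and (9) controls $|x|\ge2$.

Consequently all entries of $\mathbb H_1$, $\mathbb T$ and $\mathbb X$ are mild, and their $gq$ entries are smoothing.

### C. The two-loop kernel as a bounded perturbation

Let $\kappa=(\frac{67}9-\frac{\pi^2}3)C_A-\frac{10}9n_f>0$. This is the ratio of the two-loop to the one-loop cusp anomalous dimension, for quarks and gluons alike. We show that

$$\mathbb W=\mathbb H_2-\kappa\,\mathbb H_1\quad\text{is bounded on }\mathcal E_p . \tag{11}$$

Since $s<s'$, it is enough that $\mathbb W^{qg}$ be mild, $\mathbb W^{gq}$ smoothing, and the diagonal entries bounded.

*The products in (7).* By Section IV B, the only terms in doubt are products of two edge operators on the diagonal. With $h=\bar\alpha^n/\alpha$, they equal $8C_i^2$ times

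$$E[h\ln\bar\alpha]\,E_+[h]+\Big[E_+[h],\,E_+\big[\tfrac{\ln\alpha}{\alpha}\big]\Big]=E[\phi_n]+B[z_n(\alpha,\beta)+z_n(\beta,\alpha)], \tag{12}$$

where, with $S_1$ the harmonic sum,

$$\phi_n=\frac{\ln\bar\alpha}{\alpha}\Big[(1+\bar\alpha^n)\ln\alpha+\bar\alpha^n\big(2S_1(n)-\ln\bar\alpha\big)\Big],$$

$$z_n=\frac{(w^n-\bar\alpha^n)\ln\bar\alpha+\big(\bar\alpha^n-(w/\bar\beta)^n\big)\ln\beta}{\alpha\beta}.$$

To obtain (12), cut each integration off at $\varepsilon$ and use $L_{\alpha0}L_{0\beta}=L_{\alpha,\bar\alpha\beta}$ and $L_{0\beta}L_{\alpha0}=L_{\alpha\bar\beta,\beta}$. There are three contributions.

1. Products of different edges give the $z_n$ terms on $\alpha,\beta>\varepsilon$.
2. The strip $\varepsilon\bar\alpha<\beta<\varepsilon$, its mirror image and the subtractions give the edge weight $h\ln\bar\alpha\,[S_1(n)-\frac12\ln\bar\alpha]+\ln\alpha\ln\bar\alpha/\alpha$. The terms in $\ln\varepsilon$ cancel.
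3. Operators on the same edge commute. Their product is a Mellin convolution, with weight $h\ln\bar\alpha\,[S_1(n)+\ln\alpha-\frac12\ln\bar\alpha]$.

The result reproduces the edge terms in Eqs. (3.20) and (3.24) of [4]. Because $w-\bar\alpha=-\beta$ and $\bar\alpha-w/\bar\beta=\alpha\beta/\bar\beta$, the poles of $z_n$ cancel and $z_n$ is tame. So (12) is bounded, by (a) and (b).

*The invariant part.* The forward limit of each $K$ is obtained from the splitting functions [16] by subtracting the forward limit of the products in (7). It consists of rational functions and polylogarithms. Its moments $K(N)$ have the following standard properties.

- They are regular for ${\rm Re}\,N>1$ in the unpolarized singlet, and for ${\rm Re}\,N>0$ otherwise.
- At large $N$, $K_{qg}=O(\ln^2N/N^2)$ and $K_{gq}=O(\ln^2N)$.
- The only growing term on the diagonal is $\kappa$ times the one-loop $\ln N$.

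Remove the terms which do not vanish at large $N$ by a polynomial in $E_+[\bar\alpha^n/\alpha]$. On the diagonal, its non-constant part cancels in (11). In the $gq$ entry it is mild and is followed by $D^{-1}$.

What remains has moments $\int_0^1dw\,w^{N-1}P(w)$, where

$$P(w)=\int_0^{1-w}\!d\sigma\,k=\sqrt{\frac w2}\int_0^{R}\frac{k(\rho)\,d\rho}{\sqrt{R-\rho}},\qquad R=\frac{(1-w)^2}{2w}.$$

This is Abel's equation. Its solution, which is equivalent to the inversion formula of [17], is

$$k(\rho)=\frac{\sqrt2}{\pi}\frac{d}{d\rho}\Big[\sqrt\rho\int_0^1\frac{dy}{\sqrt{1-y}}\;\frac{P(w)}{\sqrt w}\Big|_{R=\rho y}\Big].$$

Up to logarithms, a behaviour $P/\sqrt w\sim R^j$ at either end gives $k\sim\rho^{j-1/2}$, and likewise for all logarithmic derivatives. At $R\to0$ we have $j=0$, improved to $j=\frac12$ in the $qg$ entry. At $R\to\infty$ we have $j=\frac32$ in the unpolarized singlet and $j=\frac12$ otherwise. Therefore

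$$k=k_0+k_1+\rho\,k_2 ,$$

where $k_1,k_2$ are tame and $k_0=O(\rho^{-1/2-\epsilon})$ is supported in $\rho\le2$.

The term $k_2$ occurs only in the unpolarized singlet, where $f_q$ is odd and so has zero integral. Hence (b)–(d) cover $k_1$ and $k_2$. The term $k_0$ is absent from the $qg$ entry. It gives a bounded operator by (9), since $\int d\sigma\,|k_0|$ is $O(w)$ at $w\to0$ and $O((1-w)^{-2\epsilon})$ at $w\to1$. This proves (11).

### D. The LO evolution operator

Cut off the two $E_+$ integrals in (6) at $\alpha=\varepsilon$. Each then contributes $J_\varepsilon-\Lambda_\varepsilon$ to $-\mathbb H_1$, where $J_\varepsilon$ is a bounded operator and $\Lambda_\varepsilon$ is the subtraction constant. By (9),

$$\|J_\varepsilon\|-\Lambda_\varepsilon\le 8C_i\int_0^1d\alpha\,\frac{\bar\alpha^n}{\alpha}\big(\bar\alpha^{-1-\theta}-1\big)<\infty .$$

All other terms of $\mathbb H_1$ are bounded on $\mathcal E_p$. The cut-off exponentials therefore obey $\|U_\varepsilon(\tau)\|\le e^{\omega\tau}$ for $\tau\ge0$, with $\omega$ independent of $\varepsilon$.

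By (10) and Duhamel's formula, $U_\varepsilon(\tau)f$ converges as $\varepsilon\to0$ in the norms with smaller Hölder exponents. A bound on (4) survives pointwise limits, so the limit $U(\tau)=e^{-\tau\mathbb H_1}$ satisfies

$$\|U(\tau)\|_{\mathcal E_p}\le e^{\omega\tau}. \tag{13}$$

This is the operator for which [9] gives explicit representations. Derivatives and integrals in $t$ are taken in the weaker norms from now on.

## V. Results

### A. The NLO solution and its accuracy

Define

$$\tau(t)=\frac12\int_0^t(a+\kappa a^2)\,dt',\qquad \chi(t)=\frac12\int_0^ta^2\,dt'\le\frac{\alpha_s(Q_0)-\alpha_s(Q)}{8\pi\beta_0}.$$

**Result 1.** *For every input in $\mathcal E_p$, singlet or non-singlet, polarized or unpolarized, Eq. (5) has exactly one solution that is locally bounded in $\mathcal E_p$. It is $f=\sum_{m\ge0}f^{(m)}$, where*

$$f^{(0)}(t)=U(\tau)f(0),\qquad f^{(m+1)}(t)=-\frac12\int_0^tdt'\,a^2(t')\,U\big(\tau(t)-\tau(t')\big)\,\mathbb W f^{(m)}(t'). \tag{14}$$

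*If $H^S_{[m]}$ is the partial sum through order $m$, then for all $v$, all $Q\ge Q_0$ and all $0<\zeta\le1$,*

$$\big|H^S-H^S_{[m]}\big|\le\frac{\mathcal N\,e^{\omega\tau+\|\mathbb W\|\chi}}{\max(\xi,|v|)^{p}}\;\frac{(\|\mathbb W\|\chi)^{m+1}}{(m+1)!}. \tag{15}$$

*The same bound holds for non-singlets, and for $H^g$ with $p-1$ in the denominator. The constants $\omega$ and $\|\mathbb W\|$ do not depend on $\zeta$, on $Q$ or on the input. The solution keeps the Hölder exponents, support, symmetries and polynomiality of the input.*

*Proof.* By (11), Eq. (5) reads $df/dt=-\dot\tau\,\mathbb H_1f-\frac12a^2\mathbb Wf$. Differentiating $U(\tau(t)-\tau(t'))f(t')$ in $t'$ shows that this is equivalent to the Volterra equation whose iteration is (14). Induction with (13) gives

$$\|f^{(m)}(t)\|\le e^{\omega\tau}\,\frac{(\|\mathbb W\|\chi)^m}{m!}\,\|f(0)\| .$$

This proves convergence in $\mathcal E_p$ and the bound (15). The same iteration, applied to the difference of two solutions, proves uniqueness. Neither the operators nor the norms contain $\xi$, so neither do the constants.

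Every term of (14) has the parity and support of the input. Finally, $\int x^jL_{\alpha\beta}f\,dx=\int(wy+\sigma)^jf\,dy$. The moments thus obey a triangular system with $\xi$-independent coefficients, which preserves polynomiality. ∎

The first two terms of (14) agree, to NLO accuracy, with the truncated solution of [8]. The parameter $\chi$ remains bounded as $Q\to\infty$.

### B. The point $X=\zeta$ and a comparison with LO

Result 1 proves the continuity seen numerically in [5], with any Hölder exponents $s<s'<1$ that the input possesses. At LO the gluon is one derivative smoother than this [11]. At NLO it is not.

**Result 2.** *Let $f\in\mathcal E_p$, with $\partial_xf_g\in C^\theta_p$ for some $\theta>0$. Then, as $u=x-1\to0$,*

$$\partial_x\frac{df_g}{dt}=-\frac{\alpha_s^2C_A}{8\pi^2}\,A\,\ln^2|u|+O(\ln|u|),\qquad A=\big[C_A\,\partial_vH^g+C_FH^S\big]_{v=\xi}. \tag{16}$$

*This holds in both the polarized and the unpolarized case. The gluon slope cannot remain bounded in any $C^\theta_p$ over an interval of scales unless $A$ vanishes throughout that interval.*

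*Proof.* Apply $D$ to the gluon row of $\mathbb H_1$, $\mathbb T$ or $\mathbb H_{\rm inv}$. By $DL_{\alpha\beta}=w^{-1}L_{\alpha\beta}D$ and Section IV, the result consists of mild operators acting on $f_q$, $f_g$ and $Df_g$. These three operators therefore preserve the hypothesis, and only $[\mathbb H_1,\mathbb X]$ can give a singular slope.

Let $G=\partial_x(\mathbb Xf)_g$ and $\varphi=C_A\partial_xf_g+C_Ff_q$, so that $\varphi(1)=A$. Since $\ln\alpha/(\alpha\bar\alpha)=-1+O(\bar\alpha)$ near $\alpha=1$, Eq. (8) gives $G=2E[1]\varphi$ up to a Hölder continuous function. For ${\rm sgn}\,u=\pm$ we have $\int d\alpha\,L_{\alpha0}\varphi=\int_{|u|}^\infty\varphi(1\pm y)\,dy/y$. Hence

$$G=-2A\ln|u|+{\rm const}\cdot{\rm sgn}\,u+\text{(Hölder continuous)} .$$

The same formula, applied to $\mathbb H_1f$, shows that $\mathbb X\mathbb H_1f$ contributes only $O(\ln|u|)$.

In $\partial_x(\mathbb H_1\mathbb Xf)_g$, the only term which can be larger is $-4C_AE_+[\bar\alpha/\alpha]\,G$. Its part $L_{\alpha0}$ rescales $u$ and gives $O(\ln|u|)$. Its part $L_{0\alpha}$ sends $u$ to $(u+2\alpha)/\bar\alpha$ and gives

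$$8C_AA\int_0^{1/2}\frac{d\alpha}{\alpha}\ln\Big|1+\frac{2\alpha}{u}\Big|+O(\ln|u|)=4C_AA\ln^2|u|+O(\ln|u|).$$

Multiplication by $-a^2/2$ yields (16).

If the slope stayed bounded in $C^\theta_p$, the remainder would be uniform in $t$ and $A$ would be continuous. Integrating (16) would then force $\int a^2A\,dt=0$ on every subinterval, and so $A=0$. ∎

Amplitudes with a simple pole at $v=\xi$ are thus well defined after NLO evolution. Those which rely on a continuous gluon slope, as in [11], need to be re-examined at this order.

### C. Comparison of skewed and forward evolution at small $\zeta$

We now consider the unpolarized singlet on $x\ge1$, and write $\mathcal E^+_p$ for the restricted space. With $\pi_b(\eta)\propto(1-\eta^2)^b$ normalized to one, define

$$V_{b,\nu}(x)=\int_{-1}^1\frac{\pi_b(\eta)\,d\eta}{(x-\eta)^\nu},\qquad \Psi_b={\rm diag}\,(V_{b,N},\,V_{b,N-1}),\qquad N=1+\lambda .$$

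Let $\Psi=\Psi_N$, which is the LO asymptotic shape [12,13], and let $\dot\Psi=\partial_b\Psi_b|_{b=N}$.

Denote the forward moments of $\mathbb H_1$, $\mathbb H_2$ and $\mathbb X$ by $\gamma(N)$, $\gamma_2(N)$ and $\mathbb X(N)$. The off-diagonal entries of $\gamma(N)$ are negative, so its smaller eigenvalue $\gamma_-=\gamma_-(N)$ has an eigenvector $e$ with positive components.

We assume Regge behaviour of the input: as $\xi\to0$, $\xi^Nf(0)$ tends to a function $f_*(0)$ in $\mathcal E_p^+$, for some $1<p<N$, and

$$f_*(0)-\Psi\,c(0)\in\mathcal E^+_{N+2}$$

for a constant vector $c(0)$. The profiles of [5], for example, give $f_*(0)=(c_qV_{1,N},\,c_gV_{2,N-1})$. By Result 1, $\xi^Nf(t)$ then tends to the solution $f_*(t)$ with this input.

Let $c(t)$ solve the forward equation $dc/dt=-\frac12(a\gamma+a^2\gamma_2)c$, so that the PDFs behave as $c_i(t)v^{-N}$. At its regular singular point $a=0$,

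$$c(t)=c_\infty\,a^{\gamma_-/2\beta_0}\,\big[e+O(a^\delta)\big]$$

for some $0<\delta<1$. We exclude the single direction of $c(0)$ for which the leading power is absent.

**Result 3.** *Let $0<\lambda\le\frac12$. At every scale, $f_*(t)-\Psi c(t)\in\mathcal E^+_{N+2}$. As $Q\to\infty$, uniformly on $x\ge1$,*

$$\frac{f_{*i}(x,t)}{c_i(t)}=\Psi_{ii}(x)+a\,\frac{\Phi_i(x)}{e_i}+o(a), \tag{17}$$

*where $\Phi$ depends on the input only through $\lambda$:*

$$\Phi=Y+2\beta_0\int_0^\infty d\tau\,e^{(\gamma_-+2\beta_0)\tau}\,U(\tau)Y, \tag{18}$$

$$Y=\big(\beta_0+\tfrac12\gamma_-\big)\dot\Psi e-\Xi e,\qquad \Xi=\mathbb X\Psi-\Psi\,\mathbb X(N).$$

$\Phi$ is the small-$\zeta$ counterpart of the NLO correction to the asymptotic pion distribution amplitude [18]. The proof has three steps.

*Step 1: eigenfunctions.* Give $\eta$ the density $\pi_b$, and $(\alpha,\beta)$ the weight $w^{b-1}k(\rho)$. Then $z=(1+\sigma+w\eta)/2$ has a density proportional to

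$$\iint_{\alpha<z,\ \beta<\bar z}k\,w^{-b-2}(z-\alpha)^b(\bar z-\beta)^b\,d\alpha\,d\beta=(z\bar z)^b\iint k\,w'^{\,b-1}\,d\alpha'd\beta' .$$

The equality follows from the substitution $\alpha'/w'=z\beta/(\bar z-\beta)$, $\beta'/w'=\bar z\alpha/(z-\alpha)$, which leaves $\rho$ unchanged. The same substitution works for $E_+[\bar\alpha/\alpha]$, where the shifts of the two cutoffs cancel.

Invariant kernels thus reproduce $\pi_b$, as is known from [9,13]. It follows that $\mathbb H_{\rm inv}\Psi$ is $\Psi$ times a constant matrix, and that

$$\mathbb H_1^{[\delta]}\,\Psi_{N+\delta}=\Psi_{N+\delta}\,\gamma^{[\delta]}, \tag{19}$$

where $\gamma^{[\delta]}$ is $\gamma(N+\delta)$ conjugated by a positive diagonal matrix and $\gamma^{[0]}=\gamma$. Differentiating (19) at $\delta=0$ gives $\mathbb T\Psi$. Inserting this in (7), we find

$$Z\equiv\mathbb H_2\Psi-\Psi\gamma_2=(\dot\Psi\gamma-\mathbb H_1\dot\Psi)\big(\beta_0+\tfrac12\gamma\big)+\mathbb H_1\Xi-\Xi\gamma,\qquad Ze=-(\mathbb H_1-\gamma_-)Y. \tag{20}$$

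In the large-$x$ expansions of $\dot\Psi$ and $\Xi$, the leading power cancels. The next one is absent by symmetry under $\eta,\sigma\to-\eta,-\sigma$. Hence $Y$ and the columns of $Z$ lie in $\mathcal E^+_{N+2}$ for all exponents below one.

*Step 2: a sharp form of (13).* We claim that for $p>1$

$$\|U(\tau)\|_{\mathcal E_p^+}\le Ce^{-\gamma_-(p)\tau}. \tag{21}$$

Use the variables $F=(D^{-1}f_q,\,f_g)$. In these variables $-\mathbb H_1$ contains no $D$, and is a positive superposition of the $L_{\alpha\beta}$ apart from diagonal constants. So $U_\varepsilon$ is a positive superposition too.

Let $V=V_{p,\,p-1+\theta}\,\hat e$, where $\hat e$ is the positive eigenvector belonging to $\gamma_-(p)$ in these variables. On $x\ge1$, $V$ is bounded above and below by multiples of $x^{1-p-\theta}$. A Hölder bound on $F$ therefore takes the componentwise form

$$|F(x)-F(x')|\le C(x'-x)^\theta\,V(x),\qquad x<x' .$$

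Acting with $L_{\alpha\beta}$ on $F$ replaces $V$ by $w^{-\theta}L_{\alpha\beta}V$, so $V$ evolves with $\mathbb H_1^{[-\theta]}$. By Step 1, $V$ is an eigenfunction of this operator with eigenvalue $\gamma_-(p)$. By (10), the cutoff changes its action on $V$ only by $o(1)V$. Taking $\theta=s'$, and repeating the argument for $|F|$ with $\theta=0$, gives (21) for the gluon.

The same argument with $V_{p,\,p+s}$ bounds $e^{-\tau\mathbb H_1^{qq}}$ on $C^s_p$ by $Ce^{-\gamma_{qq}(p)\tau}$. Since $\gamma_{qq}(p)>\gamma_-(p)$, integrating the quark equation with the source $\mathbb H_1^{qg}f_g$ completes the proof of (21).

*Step 3: the remainder.* Let $\Delta=[\gamma_-(N+2)-\gamma_-(N)]/2\beta_0$. The function $\gamma_-$ is increasing and vanishes at $2$, so $\gamma_-(N+2)>0$. Moreover,

$$\gamma_-(N)\le\gamma_{gg}(N)=8C_A\Big[S_1(N)-\frac1{N(N-1)}-\frac1{(N+1)(N+2)}\Big]-2\beta_0 .$$

The bracket is increasing, and at $N=\frac32$ it equals $\frac43-\frac4{35}-2\ln2<0$. Hence $\Delta>1$. By (21) the integral in (18) converges, and

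$$(\mathbb H_1-\gamma_--2\beta_0)\,\Phi=(\mathbb H_1-\gamma_-)\,Y. \tag{22}$$

The difference $f_*-\Psi c$ obeys (5) with the source $-\frac12a^2Zc$, so it stays in $\mathcal E^+_{N+2}$. Subtract from it $c_\infty a^{1+\gamma_-/2\beta_0}\Phi$. By (20) and (22) the leading source cancels, leaving one of order $a^{2+\delta+\gamma_-/2\beta_0}$.

By (14) and (21), the NLO evolution operator from $a'$ to $a$ has norm at most $C(a/a')^{\gamma_-(N+2)/2\beta_0}$ on $\mathcal E^+_{N+2}$. The remainder is therefore bounded by

$$C\,a^{\gamma_-/2\beta_0}\,a^{\Delta}\Big[1+\int_a^{a(0)}da'\,a'^{\,\delta-\Delta}\Big]=a^{\gamma_-/2\beta_0}\,o(a).$$

This proves (17). ∎

The first statement of Result 3 bears on the gluon ratio plotted in [5]. At any fixed $Q$ with $c_g\neq0$, and for $\zeta\to0$, it gives

$$\frac{H^g}{Xg(X)}=\Big(1-\frac{\zeta}{2X}\Big)^{-\lambda}\big[1+O(x^{-2})\big].$$

For Regge inputs the ratio thus approaches one from above at NLO, as it does at LO. The deficit of 6% reported in [5] at $X=10\zeta$ would require a coefficient of $x^{-2}$ below $-20$, whereas that of $\Psi_{gg}$ is $\lambda(\lambda+1)/(4\lambda+10)$. This suggests a numerical origin for the deficit. It does not prove one, since we have not evaluated the constants in our bounds.

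### D. The skewedness factors at NLO

Let $R_i=H^i(\xi,\xi)/H^i(2\xi,0)$, with $\nu_q=N$ and $\nu_g=N-1$. From

$$2^\nu V_{b,\nu}(1)=\frac{\Gamma(b+1-\nu)\,\Gamma(2b+2)}{\Gamma(b+1)\,\Gamma(2b+2-\nu)}$$

and (17) we obtain, taking first $\zeta\to0$ and then $Q\to\infty$,

$$R_i=\frac{\Gamma(2N+2)}{\Gamma(N+1)\,\Gamma(2N+2-\nu_i)}\Big[1+\frac{\alpha_s}{4\pi}\,r_i+o(\alpha_s)\Big],\qquad r_i=\frac{\Phi_i(1)}{e_i\Psi_{ii}(1)} . \tag{23}$$

The prefactor is the LO result of [12].

**Result 4.** *With $S_1=S_1(N)$ and $S_{1,1}=\frac12(S_1^2+S_2)$ in terms of harmonic sums,*

$$\begin{aligned}
r_q&=\big(\beta_0+\tfrac12\gamma_-\big)d_q+2C_FJ_q+\tilde r_q,\\
r_g&=\big(\beta_0+\tfrac12\gamma_-\big)d_g+2C_AJ_g+\frac{2C_F}{N+1}\,\frac{e_q}{e_g}+\tilde r_g,
\end{aligned} \tag{24}$$

*where*

$$\begin{aligned}
d_i&=\psi(N+1-\nu_i)-\psi(N+1)+2\psi(2N+2)-2\psi(2N+2-\nu_i),\\
J_q&=2S_1^2-\frac{2S_1}{N(N+1)}-2S_{1,1}(N-1),\\
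J_g&=2S_1^2-2S_1-\frac{2(S_1+1)}{N(N+1)}-\frac{6(S_1-1)}{(N-1)(N+2)}-2S_{1,1}(N-2).
\end{aligned}$$

*The term $\tilde r_i$ is the contribution of the integral in (18), which involves only the LO evolution of the explicit function $Y$.*

*Proof.* The $d_i$ are $\partial_b\ln V_{b,\nu_i}(1)$ at $b=N$. It remains to evaluate $\Xi(1)$.

In terms of the Legendre function $Q_N$, the ratios $\hat\Psi_i(y)=\Psi_{ii}(y)/\Psi_{ii}(1)$ are $\hat\Psi_q=-(y^2-1)Q_N'$ and $\hat\Psi_g=\frac12(y^2-1)^2Q_N''$. With $y=(1+\alpha)/\bar\alpha$, Eq. (8) gives $\Xi_{ii}(1)=-2C_iJ_i\Psi_{ii}(1)$, where

$$J_i=\int_0^1\frac{d\alpha\,\ln\alpha}{\alpha\bar\alpha}\big[1-2\bar\alpha^{\nu_i}+\hat\Psi_i(y)\big]=\frac{d}{dj}\Big[I_i(j)-\frac1j\Big]_{j=0}-\frac{\pi^2}6-2S_{1,1}(\nu_i-1)$$

and $I_i(j)=\int_1^\infty dy\,\alpha^j\hat\Psi_i/(y-1)$. Integration by parts gives

$$I_q=\int_1^\infty\! dy\,Q_N\,\alpha^j\Big[1+\frac{2j}{y-1}\Big],\qquad I_g=\int_1^\infty\! dy\,Q_N\,\alpha^j\Big[1+3y+4j+\frac{2j(1+j)}{y-1}\Big].$$

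In the pole terms, $\alpha^j$ may be replaced by $((y-1)/2)^j$ at a cost $O(j^2)$. In the other terms use $\ln\alpha=-2Q_0(y)$ and $yQ_0=Q_1+1$. The stated $J_i$ then follow from the standard integrals

$$\int_1^\infty\! Q_N\Big(\frac{y-1}2\Big)^{j-1}dy=\frac{\Gamma(j)^2\,\Gamma(N+1-j)}{\Gamma(N+1+j)},\qquad \int_1^\infty\! Q_NQ_l\,dy=\frac{S_1(N)-S_1(l)}{(N-l)(N+l+1)} .$$

Finally, $\int_0^1d\alpha\,\hat\Psi_g=2\int_1^\infty Q_N\,dy=2/[N(N+1)]$, so that

$$\frac{\Xi_{gq}(1)}{\Psi_{gg}(1)}=-\frac{2C_F}{\lambda}\int_0^1d\alpha\,\big[1-2\bar\alpha^\lambda+\hat\Psi_g\big]=-\frac{2C_F}{N+1}.\qquad∎$$

As a check, the closed form of $J_g$ vanishes at $N=1$, as its defining integral requires.

The result simplifies for small $\lambda$, where

$$\gamma_-=-\frac{8C_A}\lambda+O(1),\qquad \frac{e_q}{e_g}=O(\lambda),\qquad d_q=-\frac13+O(\lambda),\qquad d_g=\Big(\frac{\pi^2}6-\frac{31}{18}\Big)\lambda+O(\lambda^2).$$

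With $e_g=1$ the function $Y$ stays bounded, because $\dot\Psi_{gg}=O(\lambda)$. By (21) the integral in (18) is then $O(\lambda)$. We obtain

$$r_g=4C_A\Big(\frac{31}{18}-\frac{\pi^2}{6}\Big)+O(\lambda),\qquad r_q=\frac{4C_A}{3\lambda}+O(1). \tag{25}$$

In this limit the gluon factor changes by only about $0.07\,\alpha_s$, while the quark factor receives the much larger relative correction $\alpha_s/(\pi\lambda)$.

## VI. Conclusions

We have shown that the two-loop GPD kernel is a multiple of the one-loop kernel plus a bounded operator, in a norm which controls the point $X=\zeta$ and does not depend on $\zeta$. This gives the solution of the NLO equations, polarized and unpolarized, as the series (14) with the error bound (15). Continuity at $X=\zeta$ follows, while the additional smoothness of the gluon found at LO is lost. For Regge inputs, with $\zeta\to0$ taken before $Q\to\infty$, the ratio of GPD to PDF is universal through order $\alpha_s$ and is given at $X=\zeta$ by Eqs. (23)–(25).

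The proof of Result 1 carries over to any higher order at which the analogue of (11) holds. We have not verified this for the three-loop non-singlet kernel [10], and we have not evaluated the constants in (15) numerically. These are the natural next steps.
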